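\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newenvironment{proclaim}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}
\def\G{\Gamma}\def\Om{\Omega}\def\om{\omega}\def\lam{\lambda}\def\eps{\epsilon}
\def\tod{\xrightarrow{\ \mathfrak d\ }}

\begin{document}
\title[Distributional limits on groups]{Distributional limits of positive stationary processes on groups: L\'evy's theorem without independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the integers, every law on the half line is a limit of normalized sums of a positive function on a Bernoulli shift. We show that over a non-elementary hyperbolic group, with sums taken over balls, the only such limits are semistable laws, and all limits of positive triangular arrays are infinitely divisible. The functions need only be measurable. Over free groups the limit laws are exactly those of independent fields, and square integrable functions have only normal limits. In the other direction, a free ergodic action of a countable group has all limit laws along all averaging sequences if and only if it is not strongly ergodic.
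\end{abstract}
\maketitle

\section*{\S0 Short introduction}

By L\'evy's theorem \cite{Levy}, normalized partial sums of independent, identically distributed random variables can converge only to a stable law. For ergodic stationary processes no restriction survives. Thouvenot and Weiss \cite{TW} obtained every law on $\mathbb R$ as a limit. Aaronson and Weiss \cite{AW} obtained every law on $(0,\infty)$ with positive summands, over any aperiodic ergodic transformation. That transformation may be a Bernoulli shift, so it does not help to know that the process is a function of independent variables.

We determine which group actions have this flexibility. We also show that for Bernoulli shifts of hyperbolic groups the classical restrictions return, with no assumption on the dependence of the summands.

Let a countably infinite group $\G$ act on a standard probability space $(\Om,P)$, preserving $P$. For measurable $f:\Om\to\mathbb R$ and finite $F\subset\G$, write
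$$(gf)(\om):=f(g^{-1}\om),\qquad S_Ff:=\sum_{g\in F}gf.$$
The action is a \emph{Bernoulli shift} if $(\Om,P)=(\Om_0,P_0)^\G$ and $(g\om)_x=\om_{g^{-1}x}$. The symbol $\tod$ denotes convergence in distribution to a finite random variable. For $Y\ge0$ we put $\ell_Y(t):=-\log E(e^{-tY})$.

Our main result is the following.

\begin{proclaim}{Theorem 1.}
Let $\G$ be a non-elementary hyperbolic group, with a word metric of exponential growth rate $\lam$. Let $(F_n)$ be the balls, or the spheres, of radius $n$ about the identity. Consider $S_n:=S_{F_n}$ over a Bernoulli shift of $\G$.

{\rm(a)} If $f_n\ge0$ are measurable and $S_nf_n\tod Y$ along some sequence $n\to\infty$, then $Y$ is infinitely divisible. If the $f_n$ are integer valued, then $Y$ is compound Poisson.

{\rm(b)} There is an integer $p\ge1$, depending only on $\G$ and its generators, with the following property. If $f\ge0$ is measurable, $b(n)>0$ and $S_nf/b(n)\tod Y\not\equiv0$, then for some $\alpha\in(0,1]$,
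\begin{equation}\label{semi}
\frac{b(n+p)}{b(n)}\to\lam^{p/\alpha}\qquad\text{and}\qquad \ell_Y(\lam^{p/\alpha}t)=\lam^p\,\ell_Y(t)\quad\forall\,t>0.
\end{equation}

{\rm(c)} For a free group with its free generators, $p=1$, and the laws occurring in {\rm(b)} are exactly those which occur for independent, identically distributed summands.
\end{proclaim}

An infinitely divisible law satisfying the identity in \eqref{semi} is called \emph{strictly semistable}. It is a point mass if $\alpha=1$ and has infinite mean if $\alpha<1$. Semistable laws take the place of stable ones because the number of summands grows geometrically.

Two further results are stated in \S1. Theorem 2 says that over a free group, square integrable functions of either sign have only normal limits. Theorem 3 says that all laws occur, however the sums are formed, exactly when the action has non-trivial almost invariant sets.

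\subsection*{Remarks}\

1) The fields $(gf)_{g\in\G}$ in theorem 1 need have no moments and need satisfy no strong mixing condition. On a tree, their values at two sites can determine their values at all sites in between \cite{BGHV}.

2) Theorem 3 includes the statement that every law on $\mathbb R$ is a limit of centered, normalized sums of a positive function. This was raised as a question in \cite[\S0]{AW}.

3) We do not settle the case of signed functions outside $L^2$, nor that of balls in other non-amenable groups.

\section*{\S1 Longer introduction}

\subsection*{Examples}\

\P1 \emph{Independent summands.} Let $Y\ge0$ be infinitely divisible. If $f_n$ is a function of $\om_e$ with $\ell_{f_n}=\ell_Y/|F_n|$, then $S_nf_n$ has the law of $Y$. So the class of laws in theorem 1(a) cannot be reduced.

In a free group, $\lam^n/|F_n|$ converges to some $\kappa>0$. Suppose that $Y$ also satisfies the identity in \eqref{semi} with $p=1$, and let $f$ be a function of $\om_e$ with $\ell_f=\kappa\ell_Y$. The exponent of $\lam^{-n/\alpha}S_nf$ is $\kappa|F_n|\lam^{-n}\ell_Y$, so $\lam^{-n/\alpha}S_nf\tod Y$.

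\P2 \emph{Towers.} In the setting of theorem 1, suppose that the sets $gA_n$ $(g\in F_n)$ are disjoint. Then $S_n1_{A_n}\le 1$. A bounded compound Poisson variable is zero, so $|F_n|P(A_n)\to0$. Thus Rokhlin towers, on which the constructions of \cite{AW} rest, carry no mass here in the limit.

\subsection*{Square integrable functions}
Over $\mathbb Z$, the work of Burton and Denker \cite{BD} and Voln\'y \cite{Volny} provides \emph{some} functions with a normal limit. Over a free group no other limit is available in $L^2$.

\begin{proclaim}{Theorem 2.}
Let $\G$ be a free group of finite rank at least $2$, with its free generators, and let $S_n$ be as in theorem 1. If $f\in L^2(P)$ and $(S_nf-a(n))/b(n)\tod Y$ for some constants $a(n)\in\mathbb R$, $b(n)>0$, then $Y$ is normal or constant.
\end{proclaim}

\subsection*{Strong ergodicity}
An ergodic action is \emph{strongly ergodic} if $P(A_n)(1-P(A_n))\to0$ whenever $P(gA_n\triangle A_n)\to0$ for every $g\in\G$.

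An \emph{averaging sequence} is a sequence $(\mu_n)$ of finitely supported probabilities on $\G$ with $\max_g\mu_n(g)\to0$. We write $\mu_nf:=\sum_g\mu_n(g)\,gf$. Uniform measures on F{\o}lner sets, on balls, or on the first $n$ primes or squares in $\mathbb Z$ are examples. As in \cite{AW}, distributional convergence is \emph{strong} if it holds under every probability absolutely continuous with respect to $P$.

\begin{proclaim}{Theorem 3.}
For a free ergodic action of a countably infinite group, the following are equivalent.

{\rm(i)} The action is not strongly ergodic.

{\rm(ii)} For every averaging sequence and every random variable $Y\ge0$, there are a measurable $f>0$ and constants $b(n)\uparrow\infty$ such that $\mu_nf/b(n)\tod Y$ strongly.

{\rm(iii)} For every sequence of finite sets with $|F_n|\to\infty$, there are $f\ge0$ and $b(n)>0$ such that $S_{F_n}f/b(n)$ has a non-constant, integrable distributional limit.

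When these hold, along any averaging sequence every real random variable is a limit of $\mu_nf/b(n)$ with $f$ real, and of $\mu_nf/b(n)-a(n)$ with $f>0$.
\end{proclaim}

\begin{proclaim}{Corollary.}
$\G$ is amenable if and only if all its free ergodic actions satisfy {\rm(ii)}. It has property {\rm(T)} if and only if none does.
\end{proclaim}

\begin{proof}
Free ergodic actions of amenable groups are never strongly ergodic. Bernoulli shifts of non-amenable groups, and ergodic actions of groups with property (T), always are (see \cite{Schmidt}, \cite{LN}). A group without property (T) has a weakly mixing action which is not strongly ergodic \cite{CW}, and its product with a Bernoulli shift with non-atomic base is free and ergodic.
\end{proof}

Free groups have free mixing actions which are not strongly ergodic \cite[chapter 2]{CCJJV}. Hence ``Bernoulli'' cannot be replaced by ``mixing'' in theorem 1.

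\subsection*{Earlier work on Bernoulli factors}
Known constraints on factors of Bernoulli shifts over trees include the correlation bounds of \cite{BSV} and \cite{BGHV}, Lyons' second moment criterion for spherical sums \cite{Lyons}, and entropy inequalities (see \cite{CHV}). The closest result to ours is the theorem of Backhausz and Szegedy \cite{BS} that almost eigenvectors of random regular graphs are Gaussian. It concerns finite variance solutions of an eigenvalue equation. Fields on free and hyperbolic groups which are assumed to be stable are studied in \cite{SR} and \cite{AMR}.

We use several ideas from elsewhere. Cs\'oka, Harangi and Vir\'ag \cite{CHV} reveal the independent labels in an invariant way and record which label supplies the information. We do this with Brownian labels, which were used to construct factors in \cite{NSZ}. Splitting a spherical sum by Gromov product goes back to Haagerup \cite{Haagerup}, and the moment inequality of \S3 is an analogue of the $\ell^p$ estimates of Pytlik and Nica (see \cite{Nica}). In \S6 we borrow from \cite{AW} the device of changing averages gradually by adding mass on sparse sets.

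\subsection*{Plan of the paper}
In \S2 we collect facts about hyperbolic groups and stochastic integrals. In \S3 we show that a sum over part of a sphere draws little of its randomness from labels lying in other directions, and we give a criterion for approximate independence. Theorem 1 is proved in \S4 and theorem 2 in \S5. The proof of theorem 3, in \S6, is independent of the other sections.

\section*{\S2 Hyperbolic groups and Brownian labels}

In \S\S2--5, $\G$ and $F_n$ are as in theorem 1. We write $B_n$ and $\G_n$ for the ball and the sphere of radius $n$. The letter $C$ denotes constants depending only on $\G$ and its generators, and subscripts show any further dependence.

\subsection*{Geometry}
Let $(x|y):=\frac12(|x|+|y|-|x^{-1}y|)$. We use three standard facts.

\smallskip\noindent(H1) \cite{GH} There is an integer $\delta\ge0$ with $(x|z)\ge\min\{(x|y),(y|z)\}-\delta$ for all $x,y,z$. The space $\overline\G=\G\cup\partial\G$ is compact and metrizable. If $x_i\to\xi\in\partial\G$, then $y_i\to\xi$ if and only if $(x_i|y_i)\to\infty$. For free generators we take $\delta=0$.

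\smallskip\noindent(H2) \cite{Coornaert} We have $\lam>1$ and $\lam^n\le|\G_n|\le|B_n|\le C\lam^n$.

\smallskip\noindent(H3) \cite[\S\S2.5, 3.4]{Epstein} The lexicographically first geodesic words $w(g)$ form a prefix closed regular language. For each $h\in\G$, the relation $\{(w(g),w(gh)):g\in\G\}$ is recognized by a synchronous finite automaton.

\smallskip
Call $a$ an \emph{ancestor} of $g$, and $g$ a \emph{descendant} of $a$, if $w(a)$ is a prefix of $w(g)$. In this case $(a|g)=|a|$. The set of descendants of $a$ has the form $a\,\mathcal C(a)$, where $|ah|=|a|+|h|$ for $h\in\mathcal C(a)$. By (H3), only finitely many sets $\mathcal C(a)$ occur.

For all $x\in\G$ and all real $r$,
\begin{equation}\label{shadow}
\#\{g\in B_n:\ (g|x)\ge r\}\le C\lam^{n-r}.
\end{equation}
To see this we may assume $0\le r\le\min\{n,|x|\}$. Let $y$ be the ancestor of $x$ of length $\lfloor r\rfloor$. Each $g$ counted has $(g|y)\ge\lfloor r\rfloor-\delta$, so $|y^{-1}g|\le n-\lfloor r\rfloor+2\delta$, and (H2) applies.

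The \emph{pattern} of $a\in\G$ is
$$\pi(a):=\{(h,\mathcal C(ah)):\ |h|\le4\delta,\ |ah|=|a|\}.$$
There are finitely many patterns. Let $N_k(\pi)$ be the number of $a\in\G_k$ with pattern $\pi$.

\begin{proclaim}{Pattern lemma.}
There is $p\ge1$ such that $N_{k+p}(\pi)-\lam^pN_k(\pi)=o(\lam^k)$ for every $\pi$. For free generators one can take $p=1$.
\end{proclaim}

\begin{proof}
By (H3) and the closure of regular predicates under first order logic \cite[\S1.4]{Epstein}, the language $\{w(a):\pi(a)=\pi\}$ is regular. By Perron--Frobenius theory there is $p$ such that, along each residue class mod $p$, each $N_k(\pi)$ is eventually zero or asymptotic to some $ck^d\beta^k$. Since $N_k(\pi)\le C\lam^k$, the sequence $\lam^{-k}N_k(\pi)$ converges along each class. For free generators, the pattern of $a$ amounts to its last letter, and each letter ends $\lam^{k-1}$ reduced words of length $k\ge1$.
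\end{proof}

Say that $g$ is \emph{$R$-deep} in $O\subset\G$ if $|g|\ge R$ and $O$ contains every $x$ with $(g|x)\ge R$. In particular, $g\in O$.

\begin{proclaim}{Separation lemma.}
Every sequence $n\to\infty$ has a subsequence along which the following holds. For all $r,\eps>0$ there are disjoint sets $O_1,\dots,O_m\subset\G$ and an integer $R$ such that

{\rm(i)} $(x|y)\ge r$ whenever $x$ and $y$ lie in the same $O_i$;

{\rm(ii)} for large $n$, all but at most $\eps|F_n|$ elements of $F_n$ are $R$-deep in some $O_i$.
\end{proclaim}

\begin{proof}
Pass to a subsequence along which the uniform measures on $F_n$ converge to a probability $\nu$ on $\overline\G$. It is carried by $\partial\G$. By (H1), each boundary point has an open neighbourhood whose group elements satisfy (i), and we may choose it with $\nu$-null frontier. From a finite subcover of $\partial\G$ we obtain disjoint open sets $\widehat O_i$ of total measure $1$ such that the sets $O_i:=\widehat O_i\cap\G$ satisfy (i).

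Choose open sets $O_i'$ with closure in $\widehat O_i$ and total measure greater than $1-\eps$. By (H1) and compactness, $(g|x)$ is bounded for $g\in O'_i\cap\G$ and $x\in\G\setminus O_i$. Take $R$ larger than these bounds. Then (ii) follows from the weak convergence to $\nu$.
\end{proof}

\subsection*{Brownian labels}
Every standard probability space is an image of Wiener space. So we may assume that the coordinates $W^x$ $(x\in\G)$ of our Bernoulli shift are independent Brownian motions on $[0,1]$. Let $(\mathcal F_t)$ be their joint filtration. All its martingales are continuous, and each $u\in L^2(P)$ has a unique representation
$$u=E(u)+\sum_{x\in\G}\int_0^1\theta^x_t(u)\,dW^x_t$$
with predictable integrands. See \cite{RY} for this and for the martingale facts used below. For $O\subset\G$ set
$$\Pi_Ou:=\sum_{x\in O}\int_0^1\theta_t^x(u)\,dW_t^x,\qquad \sigma_O(u):=\Big(\sum_{x\in O}\int_0^1\theta^x_t(u)^2\,dt\Big)^{1/2},$$
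and let $\sigma:=\sigma_\G$. The random variables $\sigma_O(u)$ satisfy the triangle inequality in $u$. By uniqueness,
$$\Pi_{gO}(gu)=g\,\Pi_Ou,\qquad \sigma_{gO}(gu)=g\,\sigma_O(u).$$
By the Burkholder--Davis--Gundy and Doob inequalities, for $1<s<\infty$,
\begin{equation}\label{bdg}
C_s^{-1}\|u-E(u)\|_s\le\|\sigma(u)\|_s\le C_s\|u-E(u)\|_s.
\end{equation}

\section*{\S3 Moments, truncation and approximate independence}

Let $A\subset\G_n$ and $u\in L^2(P)$. We split $S_Au$ according to where the geodesics to a summand $g$ and to a label $x$ separate. Put $O(g,j):=\{x:\ j\le(g|x)<j+1\}$ and
$$T^A_ju:=\sum_{g\in A}\Pi_{O(g,j)}(gu),\qquad\text{so that}\qquad S_Au-E(S_Au)=\sum_{j=0}^nT^A_ju.$$

\begin{proclaim}{Localization lemma.}
For $1\le s\le2$ and $0\le j\le n$,
$$\|\sigma(T_j^Au)\|_s\le C\,\lam^{\frac js+\frac{n-j}2}\,\big\|\sigma_{\{h:\,|h|\ge n-j\}}(u)\big\|_s.$$
\end{proclaim}

\begin{proof}
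For $a\in\G_j$, let $A(a)$ be the set of descendants of $a$ in $A$. If $g\in A(a)$ and $x\in O(g,j)$, then $(a|x)\ge j-\delta$. By \eqref{shadow}, each label $x$ therefore appears in at most $C$ of the terms $T_j^{A(a)}u$. Hence $\sigma(T_j^Au)^2\le C\sum_a\sigma(T_j^{A(a)}u)^2$. Using $s\le2$, and then H\"older's inequality with $|A(a)|\le C\lam^{n-j}$, we get
\begin{equation}\label{loc1}
\sigma(T_j^Au)^s\le C\sum_{a\in\G_j}\sigma(T_j^{A(a)}u)^s\le C\lam^{(n-j)(s-1)}\sum_{g\in\G_n}\sigma_{O(g,j)}(gu)^s.
\end{equation}

The variable $\sigma_{O(g,j)}(gu)$ has the same law as $y_g:=\sigma_{g^{-1}O(g,j)}(u)$. Since $(g|gh)+(g^{-1}|h)=|g|$, the condition $h\in g^{-1}O(g,j)$ implies $(g^{-1}|h)>n-j-1$. This forces $|h|\ge n-j$. By \eqref{shadow}, for a given $h$ it holds for at most $C\lam^j$ elements $g\in\G_n$. Writing $y:=\sigma_{\{h:\,|h|\ge n-j\}}(u)$, we obtain $\sum_gy_g^2\le C\lam^jy^2$, and so
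$$\sum_{g\in\G_n}y_g^s\le|\G_n|^{1-s/2}\Big(\sum_{g\in\G_n}y_g^2\Big)^{s/2}\le C\lam^{n-(n-j)s/2}\,y^s.$$
Now take expectations in \eqref{loc1}. The total exponent of $\lam$ is $j+(n-j)s/2$, as required.
\end{proof}

For $s<2$ the bounds increase geometrically in $j$. Summing over $j$, then over the spheres in $F_n$, and using \eqref{bdg}, we obtain the estimate familiar for independent summands.

\begin{proclaim}{Moment inequality.}
For $1<s<2$ and $u\in L^2(P)$,
$$E\,|S_nu-E(S_nu)|^s\le C_s\,|F_n|\,E|u|^s.$$
\end{proclaim}

This allows us to pass from tightness to bounded means.

\begin{proclaim}{Truncation lemma.}
Suppose that $f\ge0$ and $P(S_nf>K)\le\eps\le\frac14$. Then there is a set $A$ with $|F_n|P(A)\le C\eps$ such that $f':=f1_{\Om\setminus A}$ satisfies $|F_n|E(f')\le2K$.
\end{proclaim}

\begin{proof}
Let $H:=[S_nf>K]$, let $\phi(\om)$ be the proportion of $g\in F_n$ with $g\om\in H$, and let $A:=[\phi\ge\frac12]$. By invariance of $P$,
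$$|F_n|E(f')\le2|F_n|E(f(1-\phi))=2E(1_{\Om\setminus H}S_nf)\le2K.$$
Put $M:=|F_n|P(A)$. By invariance, H\"older's inequality and the moment inequality with $s=\frac32$,
$$\tfrac12M\le|F_n|E(1_A\phi)=E(1_HS_n1_A)\le M\eps+CM^{2/3}\eps^{1/3}.$$
Since $\eps\le\frac14$, this gives $M\le C\eps$.
\end{proof}

In the next lemma it is important that the coefficient of $\eta$ does not depend on $m$.

\begin{proclaim}{Product lemma.}
Let $O_1,\dots,O_m\subset\G$ be disjoint. Let $0\le V_i\le1$ and $L_i\ge0$ be bounded random variables, and set
$$\eta:=\sum_{i=1}^mE|L_i-V_i|,\qquad\zeta:=\max_i\|\sigma_{\G\setminus O_i}(L_i)\|_{3/2}.$$
Then
$$\Big|E\prod_{i=1}^m(1-V_i)-\prod_{i=1}^m(1-E(V_i))\Big|\le4\eta+Cm^2\zeta.$$
\end{proclaim}

\begin{proof}
We may assume $\eta<1$. Let $\Delta:=\sum_i|L_i-V_i|$, and write $L_i(t)$ and $\Delta(t)$ for conditional expectations given $\mathcal F_t$. Let $\tau$ be the first time that $\Delta(t)=1$, with $\tau:=1$ if there is none. By Doob's inequality, $\Delta(t)$ reaches $1$ with probability at most $\eta$.

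For $t\le\tau$ we have $0\le L_i(t)\le1+\Delta(t)\le2$, so all factors of $G(t):=\prod_i(1-L_i(t))$ lie in $[-1,1]$. Comparing products factor by factor gives
$$\Big|G(0)-\prod_i(1-E(V_i))\Big|\le\eta,\qquad E\Big|G(\tau)-\prod_i(1-V_i)\Big|\le\eta+2\eta.$$
The product is affine in each $L_i(t)$, so by It\^o's formula
$$|E(G(\tau))-G(0)|\le\sum_{i<j}E\int_0^\tau\sum_x|\theta^x_t(L_i)\,\theta^x_t(L_j)|\,dt.$$
Each $x$ lies outside $O_i$ or outside $O_j$. By the Cauchy--Schwarz inequality, the last integral is at most
$$\sigma_{\G\setminus O_i}(L_i)\,\sigma(L_j(\tau))+\sigma_{\G\setminus O_j}(L_j)\,\sigma(L_i(\tau)).$$
By \eqref{bdg}, $\|\sigma(L_i(\tau))\|_3\le C$. So the expectation of this expression is at most $C\zeta$.
\end{proof}

\section*{\S4 Proof of theorem 1}

Let $\psi(z):=(1-e^{-z})/z$, with $\psi(0):=1$. This function decreases on $[0,\infty)$.

Let $k\le n$ and $a\in\G_k$. Let $D(a)$ be the set of descendants of $a$ in $F_n$, and let $D^+(a)$ be the union of the sets $D(a')$ with $a'\in\G_k$ and $|a^{-1}a'|\le4\delta$. For $f\ge0$ define
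$$U_a:=S_{D(a)}f\cdot\psi(S_{D^+(a)}f),\qquad\Phi_{n,k}(f):=\sum_{a\in\G_k}E(U_a).$$
For free generators, $U_a=1-\exp(-S_{D(a)}f)$. In general, neighbouring branches may share a cluster of large values, and $U_a$ divides its contribution among them.

Since $D(a)=a(\mathcal C(a)\cap F_{n-k})$, we have
\begin{equation}\label{upi}
U_a=a\,u_{\pi(a)},\qquad0\le u_\pi\le1,\qquad E(u_\pi)\le C\lam^{-k}|F_n|E(f),
\end{equation}
where the function $u_\pi$ depends only on $\pi$, $f$ and $n-k$.

\begin{proclaim}{Branch lemma.}
Suppose that $f_n\ge0$ and $|F_n|E(f_n)\le K$ along a sequence $n\to\infty$. Then along some subsequence,
$$\lim_{k\to\infty}\ \limsup_{n\to\infty}\ \big|E(e^{-S_nf_n})-e^{-\Phi_{n,k}(f_n)}\big|=0.$$
\end{proclaim}

We deduce the theorem before proving the lemma.

\begin{proof}[Proof of theorem 1(a)]
Suppose first that $|F_n|E(f_n)$ is bounded. With $Z:=S_{D(a)}f_n$ and $Z^+:=S_{D^+(a)}f_n$, the term of $\Phi_{n,k}(tf_n)$ indexed by $a$ is
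\begin{equation}\label{cp}
E\Big(\frac Z{Z^+}\,(1-e^{-tZ^+})\,1_{[Z^+>0]}\Big).
\end{equation}
Thus $t\mapsto\Phi_{n,k}(tf_n)$ is the exponent of a compound Poisson law. Apply the branch lemma to $tf_n$ for each rational $t>0$, and diagonalize. We find $n_i,k_i$ with $\Phi_{n_i,k_i}(tf_{n_i})\to\ell_Y(t)$ for all such $t$. So $Y$ is a limit of compound Poisson variables, and is infinitely divisible. If the $f_n$ are integer valued, then $Z^+\ge1$ in \eqref{cp}, whence
\begin{equation}\label{bdd}
\ell_Y(t)\le\ell_Y(1)/(1-e^{-1})\qquad\forall\,t>0.
\end{equation}

In general, fix $0<\eps\le\frac14$. By tightness, the truncation lemma applies with one $K$ for all $n$. It gives $f_n'$ with $|F_n|E(f_n')\le2K$ and $P(S_nf'_n\ne S_nf_n)\le C\eps$. The first case applies to any limit point $Y'$ of $S_nf'_n$, and the Laplace transforms of $Y$ and $Y'$ differ by at most $C\eps$. Letting $\eps\to0$ shows that $Y$ is infinitely divisible, and that \eqref{bdd} holds in the integer valued case. An infinitely divisible law on $[0,\infty)$ with bounded exponent is compound Poisson.
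\end{proof}

\begin{proof}[Proof of theorem 1(b) and (c)]
Take $p$ from the pattern lemma. Fix $t>0$ and $0<\eps\le\frac14$, and truncate $f_n:=f/b(n)$ to $f_n'$ as above. The same functions $u_\pi$ occur in $\Phi_{n+p,k+p}(tf_n')$ and in $\Phi_{n,k}(tf'_n)$. Therefore
$$\Phi_{n+p,k+p}(tf_n')-\lam^p\Phi_{n,k}(tf_n')=\sum_\pi\big(N_{k+p}(\pi)-\lam^pN_k(\pi)\big)E(u_\pi).$$
By \eqref{upi} and the pattern lemma, this tends to $0$ as $k\to\infty$, uniformly in $n\ge k$.

Apply the branch lemma to $tf_n'$, at radius $n$ and at radius $n+p$. It shows that every sequence of $n$ has a subsequence along which
$$E(e^{-tS_{n+p}f_n'})-E(e^{-tS_nf_n'})^{\lam^p}\to0.$$
So this holds along the full sequence. Replacing $f'_n$ by $f_n$ changes the left side by at most $C\eps$. As $\eps$ and $t$ are arbitrary, $S_{n+p}f/b(n)$ converges to the law with exponent $\lam^p\ell_Y$.

But $S_{n+p}f/b(n+p)\tod Y\not\equiv0$. By convergence of types, $b(n+p)/b(n)$ has a limit $c\in(0,\infty)$, and $\ell_Y(ct)=\lam^p\ell_Y(t)$. Since $\ell_Y$ is increasing and concave with $\ell_Y(0)=0$, we have $c\ge\lam^p$. Writing $c=\lam^{p/\alpha}$ proves (b).

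Part (c) follows from (a), (b), the pattern lemma and example \P1.
\end{proof}

\begin{proof}[Proof of the branch lemma]
Write $X_g:=gf_n$ and $X(D):=S_Df_n$. For integers $r\ge0$ put
$$Z_r(g):=X(\{g'\in F_n:\ (g|g')\ge r\}),\qquad\Lambda_r:=\sum_{g\in F_n}X_g\,\psi(Z_r(g)).$$
Then $\Lambda_r\le\Lambda_{r+1}\le S_nf_n$. Pass to a subsequence along which the separation lemma holds and $\gamma_r:=\lim_nE(\Lambda_r)$ exists for every $r$. The numbers $\gamma_r$ increase to some $\gamma\le K$.

For $a\in\G_k$, $k\ge4\delta$ and $g\in D(a)$, we claim that
\begin{equation}\label{sand1}
Z_k(g)\le X(D^+(a))\le Z_{k-4\delta}(g).
\end{equation}
Indeed, if $(g|g')\ge k$, then $g'$ has an ancestor $a'\in\G_k$, and $(a|a')\ge k-2\delta$ by (H1). This says that $|a^{-1}a'|\le4\delta$. Conversely, if $(a|a')\ge k-2\delta$ and $g'\in D(a')$, then $(g|g')\ge k-4\delta$.

By \eqref{sand1},
$$\Lambda_{k-4\delta}-X(B_{k-1})\le\sum_{a\in\G_k}U_a\le\Lambda_k,$$
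so $\lim_k\limsup_n|\Phi_{n,k}(f_n)-\gamma|=0$. It remains to prove that $E(e^{-S_nf_n})\to e^{-\gamma}$.

Fix $r$ and $\eps>0$, and take $O_1,\dots,O_m$ and $R$ from the separation lemma. Fix $k\ge\max\{R,r\}+4\delta$. Let $A_i$ be the set of $a\in\G_k$ which are $(R+\delta)$-deep in $O_i$. We shall apply the product lemma to
$$V_i:=1-e^{-X(F_n\cap O_i)}=\sum_{g\in F_n\cap O_i}X_g\,\psi(X(F_n\cap O_i)),\qquad L_i:=\sum_{a\in A_i}U_a.$$

\smallskip\noindent\emph{The estimate of $\eta$.}
Let $G$ be the union of the sets $D(a)$ with $a\in\bigcup_iA_i$. If $g$ is $R$-deep in $O_i$ and $|g|\ge k$, then by (H1) its ancestor in $\G_k$ lies in $A_i$. Hence for large $n$,
\begin{equation}\label{rest}
E(X(F_n\setminus G))\le2K\eps.
\end{equation}

Now let $a\in A_i$ and $g\in D(a)$. If $(g|x)\ge k$, then $(a|x)\ge k-\delta\ge R+\delta$, so $x\in O_i$. In particular $g\in O_i$. Together with part (i) of the separation lemma, this gives
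\begin{equation}\label{sand2}
Z_k(g)\le X(F_n\cap O_i)\le Z_r(g).
\end{equation}
By \eqref{sand1} and \eqref{sand2}, both $\psi(X(D^+(a)))$ and $\psi(X(F_n\cap O_i))$ lie between $\psi(Z_r(g))$ and $\psi(Z_k(g))$. It follows that both $\sum_i|L_i-V_i|$ and $|\sum_iV_i-\Lambda_r|$ are at most
$$\Lambda_k-\Lambda_r+X(F_n\setminus G).$$
Setting $\eta_0:=\gamma-\gamma_r+2K\eps$, we conclude that
\begin{equation}\label{eta}
\limsup_n\eta\le\eta_0,\qquad\limsup_n\Big|\sum_iE(V_i)-\gamma\Big|\le2\eta_0.
\end{equation}

\smallskip\noindent\emph{The estimate of $\zeta$.}
Let $A_{i,\pi}$ be the set of elements of $A_i$ with pattern $\pi$, so that $L_i=\sum_\pi S_{A_{i,\pi}}u_\pi$. If $a\in A_i$ and $x\notin O_i$, then $(a|x)<R+\delta$. Thus
$$\sigma_{\G\setminus O_i}(L_i)\le\sum_\pi\sum_{j<R+\delta}\sigma\big(T_j^{A_{i,\pi}}u_\pi\big).$$
By \eqref{upi}, $\|u_\pi\|_{3/2}\le(CK\lam^{-k})^{2/3}$. The localization lemma on the sphere $\G_k$, with \eqref{bdg}, now gives
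\begin{equation}\label{zeta}
\zeta\le C_{R,K}\,\lam^{k/2}\lam^{-2k/3}=C_{R,K}\,\lam^{-k/6}.
\end{equation}

\smallskip\noindent\emph{Conclusion.}
By \eqref{shadow} and part (i) of the separation lemma, $E(V_i)\le CK\lam^{-r}$. Also $\sum_iE(V_i)\le K$. So
$$\Big|\prod_i(1-E(V_i))-e^{-\sum_iE(V_i)}\Big|\le\sum_iE(V_i)^2\le CK^2\lam^{-r}.$$
Moreover $|e^{-S_nf_n}-\prod_i(1-V_i)|\le X(F_n\setminus G)$. Combining these bounds with the product lemma, \eqref{rest}, \eqref{eta} and \eqref{zeta}, we get
$$\limsup_n\big|E(e^{-S_nf_n})-e^{-\gamma}\big|\le7\eta_0+CK^2\lam^{-r}+C_{R,K}\,m^2\lam^{-k/6}.$$
Neither $m$ nor $R$ depends on $k$. Let $k\to\infty$, then $\eps\to0$, then $r\to\infty$.
\end{proof}

\section*{\S5 Proof of theorem 2}

We may assume that $E(f)=0$ and $f\ne0$. By convergence of types, it suffices to find one subsequence along which $S_nf$, suitably scaled, has a non-degenerate normal limit. We show first that $\sigma(S_nf)$ is nearly deterministic for most $n$, and then that it is not always negligible.

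There are $\lam+1\ge4$ letters, namely the generators and their inverses. For a letter $y$, let $H_y$ be the set of reduced words beginning with $y$, and put
$$V_n^y:=\Pi_{H_y}S_{F_n\cap H_y}f.$$
The differences
\begin{equation}\label{diff}
S_nf-\sum_yV_n^y\qquad\text{and}\qquad V^y_{n+1}-y\sum_{z\ne y^{-1}}V_n^z
\end{equation}
are sums of terms $T_0^Af$ and $T_1^Af$ respectively, with at most one set $A\subset\G_m$ for each $m\le n+1$. The localization lemma with $s=2$ bounds the $L^2$ norm of such a term by $o(\lam^{m/2})$, because $f$ is fixed. So both differences are $o(\lam^{n/2})$ in $L^2$.

\subsection*{The quadratic variation}
Set
$$u_n^y:=1+\lam^{-n}\sigma(V_n^y)^2,\qquad\bar u_n^y:=\frac1\lam\sum_{z\ne y^{-1}}u_n^z.$$
The sets $H_z$ are disjoint, so $\sigma^2$ is additive over the $V_n^z$. The functions $\sqrt{1+r^2}$ and $\log(1+r^2)$ are Lipschitz. The second estimate in \eqref{diff} therefore gives
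\begin{equation}\label{harm}
\big\|(u_{n+1}^y)^{1/2}-(y\bar u_n^y)^{1/2}\big\|_2\to0,\qquad\|\log u^y_{n+1}-\log(y\bar u_n^y)\|_2\to0.
\end{equation}
Since $\sum_y\bar u_n^y=\sum_yu_n^y$, the first limit shows that $(\sum_yE(u_n^y))^{1/2}=O(n)$. Hence $h_n:=\sum_yE(\log u_n^y)$ is non-negative and $O(\log n)$. The second limit shows that $h_{n+1}-h_n=d_n+o(1)$, where
$$d_n:=\sum_yE\Big(\log\bar u_n^y-\frac1\lam\sum_{z\ne y^{-1}}\log u_n^z\Big)\ge0.$$
So the Ces\`aro means of $d_n$ tend to $0$, and $d_n+d_{n+1}\to0$ along a set $J\subset\mathbb N$ of density one. In the rest of this subsection, limits are in probability and along $J$.

By strict concavity of the logarithm, $u_n^z/u_n^{z'}\to1$ and $u_{n+1}^z/u_{n+1}^{z'}\to1$ for all letters $z,z'$. Fix $z$ and let $\phi_n:=\log u_n^z$. By \eqref{harm}, $\phi_{n+1}-y\phi_n\to0$ for every letter $y$. Hence $g\phi_n-\phi_n\to0$ for every $g$ of even length.

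These elements form a non-amenable subgroup. It acts as a Bernoulli shift, and so has a spectral gap \cite{LN}. Let $\log c_n\ge0$ be a median of $\phi_n$. The functions $\min\{1,(\phi_n-\log c_n)^\pm\}$ are almost invariant, hence almost constant, and they vanish with probability at least $\frac12$. Thus $u_n^y/c_n\to1$ for all $y$. By the first estimate in \eqref{diff},
$$\frac{\sigma(S_nf)^2}{(\lam+1)\lam^nc_n}-\Big(1-\frac1{c_n}\Big)\to0.$$

If the quadratic variations of continuous martingales started at $0$ converge in probability to a constant $v$, then their terminal values converge in distribution to $\mathcal N(0,v)$. So we are done unless $c_n\to1$ along $J$, and in that case $\lam^{-n/2}S_nf\to0$.

\subsection*{Non-degeneracy}
Suppose that the latter happens. Taking differences if the $F_n$ are balls, we find that $\lam^{-n/2}S_{\G_n}f\to0$ in probability along a set $J'$ of density one.

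The representation of $\G$ on the mean zero functions in $L^2(P)$ is a multiple of the regular representation. By \cite{Kesten}, the operator $S_{\G_1}$ on this space has no eigenvalues and can be written as $2\sqrt\lam\cos\vartheta$, with $\vartheta$ self-adjoint and $0\le\vartheta\le\pi$. The relations $S_{\G_1}^2=S_{\G_2}+\lam+1$ and $S_{\G_1}S_{\G_n}=S_{\G_{n+1}}+\lam S_{\G_{n-1}}$ $(n\ge2)$ give, for $n\ge1$,
$$G_n:=\lam^{-n/2}\Big(1-\frac{S_{\G_1}^2}{4\lam}\Big)S_{\G_n}=\sin\vartheta\cdot\operatorname{Im}\Big(e^{in\vartheta}\big(e^{i\vartheta}-\lam^{-1}e^{-i\vartheta}\big)\Big).$$
In particular $\|G_n\|\le2$, and $G_nf\to0$ in probability along $J'$.

Let $f'$ be bounded, of mean zero and dependent on finitely many coordinates. Then $G_nf'$ is bounded in $L^4$, since the translates of $f'$ split into finitely many families of independent variables. Such functions approximate $f$ in $L^2$, so the variables $(G_nf)^2$ are uniformly integrable. Therefore $\|G_nf\|_2\to0$ along $J'$.

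On the other hand, $\sin^2\beta+\sin^2(\beta+\vartheta)\ge1-|\cos\vartheta|$ for every $\beta$, so
$$G_n^2+G_{n+1}^2\ge\tfrac12(1-\lam^{-1})^2\sin^4\vartheta.$$
Letting $n\to\infty$ with $n,n+1\in J'$ yields $(\sin^2\vartheta)f=0$. Hence $f=0$, a contradiction.\qed

\section*{\S6 Actions with all limit laws}

We now prove theorem 3. Clearly (ii) implies (iii).

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)}]
Let $(H_n)$ list each finite subset of $\G$ containing $e$ infinitely often. Since $\G$ is infinite, there are sets $G_n$ of size $n$ whose translates $gG_n$ $(g\in H_n)$ are disjoint. Put $F_{2n-1}:=G_n$ and $F_{2n}:=H_nG_n$. Take $f$, $b$ and the limit $Y$ from (iii), and let $u_n:=S_{G_n}f/b(2n-1)$.

Fix $H$, and pass to a subsequence with $H_n=H$ along which $(gu_n)_{g\in H}$ converges in distribution, to $(Y_g)_{g\in H}$ say. Each $Y_g$ has the law of $Y$. The sum $S_{F_{2n}}f$ is a constant multiple of $S_Hu_n$. So by convergence of types, the average $\overline Y$ of the $Y_g$ has the law of $cY$ for some $c>0$. Comparing means gives $c=1$. Then $E(e^{-\overline Y})=E(e^{-Y})$, and strict convexity shows that the $Y_g$ are almost surely equal.

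A diagonal argument now gives a subsequence along which $gu_n-u_n\to0$ in probability for every $g\in\G$. Choose $y$ with $P(Y=y)=0$ and $0<P(Y>y)<1$. The sets $[u_n>y]$ show that the action is not strongly ergodic.
\end{proof}

\begin{proclaim}{Almost invariant variables lemma.}
Suppose that the action is ergodic but not strongly ergodic, and let $H_k\subset\G$ be finite. Then there are measurable $\xi_k:\Om\to[0,1]$ $(k\ge0)$ such that
$$P(g\xi_k=\xi_k\ \ \forall\,g\in H_k)\to1$$
and the law of $(\xi_k,\xi_{k+1})$ tends to Lebesgue measure on $[0,1]^2$.
\end{proclaim}

\begin{proof}
There are almost invariant sets $A_n$ with $P(A_n)\to\kappa\in(0,1)$. Every weak limit point of $1_{A_n}$ is invariant, hence equal to $\kappa$. So the $A_n$ are asymptotically independent of any fixed finite partition.

Choose many of these sets, each much further out in the sequence than the previous one. They generate a finite partition with arbitrarily small atoms. It is as nearly $H_k$-invariant, and as nearly independent of the finite valued $\xi_{k-1}$, as we wish. Order the atoms, and let the value of $\xi_k$ on an atom be the total measure of the preceding ones.
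\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)} and the last assertion]
We make $\mu_nf/b(n)$ follow a slowly moving path of almost invariant functions. All numerical parameters are chosen before the $\xi_k$.

\smallskip\noindent\emph{The path.}
Regard the quantile function $Q$ of $Y$ as a function on $\mathbb R/\mathbb Z$. Let $[\,\cdot\,]_t$ denote truncation to $[-t,t]$, and for $t\ge0$ put
$$Q_t(y):=\frac1{1+t}+\int_0^1\Big[Q\Big(y+\frac z{1+t}\Big)\Big]_t\,dz.$$
This is locally Lipschitz in $(t,y)$, and it is positive if $Y\ge0$. At every continuity point $y$ of $Q$, we have $Q_t(y')\to Q(y)$ as $t\to\infty$ and $y'\to y$. With $\chi(s):=\min\{1,2-2|s|\}^+$, define
$$w_t:=Q_t\Big(\sum_{k\ge0}\chi(t-k)\,\xi_k\Big).$$
For $k\le t\le k+1$, only $\xi_k$ and $\xi_{k+1}$ appear, and one of them has coefficient $1$. So for $\xi_k$ as in the lemma, the argument of $Q_t$ is asymptotically uniform mod $1$, and $w_t\tod Y$.

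On $[k,k+1]$, the function $t\mapsto w_t(\om)$ has a bound and a Lipschitz constant which do not depend on $\om$ or on the choice of the $\xi$'s. If $Q_t>0$, it has such a positive lower bound as well. Working on one interval at a time, we can therefore choose:
\begin{itemize}
\item a continuous increasing function $c$, exponential on each $[k,k+1]$, with $c(0)=1$;
\item times $0=t_0<t_1<\dots$ including each integer $k=t_{J_k}$,
\end{itemize}
with the following properties. First, $c(k+1)\ge(k+1)(J_k+1)$. Second, the increments
$$d_j:=c(t_j)w_{t_j}-c(t_{j-1})w_{t_{j-1}}$$
satisfy $|d_j|\le1$, and they are non-negative if $Q_t>0$.

\smallskip\noindent\emph{The sparse sets.}
Let $n_0:=1$. For $j\ge1$ put
$$\beta_j:=2^{-j}\big/\max_{n\le n_{j-1}}|\operatorname{supp}\mu_n|,$$
and choose $n_j>n_{j-1}$ so that $\max_g\mu_n(g)\le4^{-j}\beta_j$ for all $n\ge n_j$. Choose finite sets $H_k\uparrow\G$ with $\operatorname{supp}\mu_n\subset H_k$ for $n\le n_{J_{k+2}}$. Now take the $\xi_k$ from the lemma.

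The action is free. By the theorem of Ab\'ert and Weiss \cite{AbW}, there are sets $A_i$ for which the law of $(g1_{A_i})_{g\in H_i}$ is arbitrarily close to that of independent indicators of mean $\beta_i$. With $h_i:=1_{A_i}/P(A_i)$, we can thus arrange that $P(A_i)\le2\beta_i$ and
\begin{equation}\label{lln}
\|\mu_nh_i-1\|_2\le2^{1-i}\qquad\text{whenever }n\ge n_i\text{ and }\operatorname{supp}\mu_n\subset H_i.
\end{equation}
Define
$$f:=1+\sum_{i\ge1}d_ih_i,\qquad b(n):=c(t_j)\quad\text{for }n_j\le n<n_{j+1}.$$
By the Borel--Cantelli lemma, the series has almost surely finitely many non-zero terms.

\smallskip\noindent\emph{Convergence.}
Let $n_j\le n<n_{j+1}$ and $k:=\lfloor t_j\rfloor\ge1$. Then $\operatorname{supp}\mu_n\subset H_{k-1}$ and $b(n)\ge k(J_{k-1}+1)$. We divide the terms of $\mu_nf$ into three groups.

For $i\ge j+2$, the term $\mu_n(d_ih_i)$ is non-zero with probability at most $2\beta_i|\operatorname{supp}\mu_n|\le2^{1-i}$. So with probability tending to $1$, all these terms vanish.

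The constant, the terms with $i\le J_{k-1}$ and the term with $i=j+1$ have total $L^1$ norm at most $J_{k-1}+2=o(b(n))$.

For $J_{k-1}<i\le j$, each $d_i$ is a function of $\xi_{k-1},\xi_k,\xi_{k+1}$. With probability tending to $1$, these variables are unchanged by $\operatorname{supp}\mu_n$, and the terms then add up to $\sum_id_i\,\mu_nh_i$. By \eqref{lln}, this sum is within $L^2$ distance $2$ of
$$\sum_id_i=b(n)w_{t_j}-c(k-1)w_{k-1}.$$
Here $|c(k-1)w_{k-1}|\le1+J_{k-1}=o(b(n))$.

It follows that $\mu_nf/b(n)-w_{t_j}\to0$ in probability, so $\mu_nf/b(n)\tod Y$. For bounded continuous $\varphi$, each weak limit point of $\varphi(w_t)$ as $t\to\infty$ is invariant, hence equal to $E(\varphi(Y))$. So the convergence is strong.

If $Y\ge0$, then $f\ge1$, which proves (ii). For real $Y$ we have obtained a real $f$. Finally, for real $Y$ repeat the construction with the positive function $Q_t+t$ in place of $Q_t$. This gives $f\ge1$ with $\mu_nf/b(n)-a(n)\tod Y$, where $a(n):=t_j$.
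\end{proof}

\end{document}
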